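\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
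\newcommand{\cV}{\mathcal{V}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}

\begin{document}

\title{The ideal of the trifocal variety in every format}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal generators of the ideal of the variety of $a\times b\times c$
trifocal tensors are determined for all $a,b,c$. They have degree at most six
and form at most fifteen irreducible modules. The coordinate ring is also
decomposed into irreducible modules in every degree. The proofs use no machine
computation.
\end{abstract}
\maketitle

\section{Introduction}

In multiview geometry a camera is a linear projection between projective
spaces. Consider three cameras from $\PP^c$ to $\PP^{a-1}$, $\PP^{b-1}$ and
$\PP^{c-1}$. In suitable world coordinates their matrices are $(-x\mid u)$,
$(y\mid v)$ and $(\mathrm{Id}\mid 0)$, where $u$ and $v$ are columns. Stack the
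three matrices, and take the maximal minors that use one row of the first, one
row of the second and $c-1$ rows of the third. Up to sign these minors are
\begin{equation}\label{eq:param}
T_{ijk}=u_i\,y_{jk}+x_{ik}\,v_j .
\end{equation}
For $a=b=c=3$ this is the classical trifocal tensor \cite[Ch.~15]{HZ}. In
general it is the Grassmann tensor of profile $(1,1,c-1)$ of Hartley and
Schaffalitzky \cite{HS}; see also \cite{BBBT}.

Let $A,B,C$ be complex vector spaces of arbitrary dimensions $a,b,c$. Put
$V=A\otimes B\otimes C$ and $S=\Sym V$. The \emph{trifocal variety}
$X\subset\PP(V^*)$ consists of the tensors of the form \eqref{eq:param}.
Equivalently, the $c$ slices of $T$ lie in one tangent space
$u\otimes B^*+A^*\otimes v$ of the Segre variety. These are compression spaces
of rank two in the sense of \cite{EH}.

For the format $3\times3\times3$, Alzati and Tortora \cite{AT} gave
set-theoretic equations of $X$. Aholt and Oeding \cite{AO} then showed that the
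prime ideal $I(X)$ has $10$ cubics, $81$ quintics and $1980$ sextics as minimal
generators, and they identified these as modules. Their argument uses Gr\"obner
bases, a numerical computation of the degree, and the classification of orbits
of $3\times3\times3$ tensors, so it is tied to that format. Fei
\cite[\S4]{Fei} studied varieties of Kronecker quiver representations that
include the cone over $X$. He resolved the normalization in format
$3\times3\times3$ and obtained set-theoretic equations. We know of no
determination of $I(X)$ in larger formats, apart from determinantal cases such
as $c=1$.

The group $G=\GL(A)\times\GL(B)\times\GL(C)$ preserves $X$. We write
$(\lambda,\mu,\nu)$ for the module $S_\lambda A\otimes S_\mu B\otimes S_\nu C$.
It is zero if one of the partitions has too many rows. Our main result covers
all formats.

\begin{theorem}\label{thm:main}
For all $a,b,c$, the prime ideal $I(X)$ is generated in degrees at most $6$.
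Its modules $M_d$ of minimal generators of degree $d$ are
\begin{align*}
M_3={}&(111,111,3),\\
M_4={}&(1111,22,22)\oplus(22,1111,22)\oplus(22,22,1111),\\
M_5={}&(221,221,311)\oplus(221,221,221),\\
M_6={}&(222,33,33)\oplus(33,222,33)\oplus(33,33,222)\\
&\oplus(33,411,222)\oplus(33,321,321)\oplus(33,222,411)\\
&\oplus(411,33,222)\oplus(321,33,321)\oplus(222,33,411),
\end{align*}
and $M_d=0$ for all other $d$.
\end{theorem}

The quartics are the determinants of the $4\times4$ flattenings of subtensors
of formats $4\times2\times2$, $2\times4\times2$ and $2\times2\times4$. Every
other generator is inherited from the format $3\times3\times3$. For $a=b=c=3$
we recover the theorem of \cite{AO}, which our proof does not use. For
$a=b=c=4$ the numbers of generators are $320$, $1200$, $22400$ and $624600$.

We also determine the coordinate ring $R=S/I(X)$. Let $s_\lambda$ denote a
Schur function, and let $g(\lambda,\mu,\nu)$ be the Kronecker coefficient,
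which is the multiplicity of $(\lambda,\mu,\nu)$ in $S$. Since $X$ is symmetric
in $A$ and $B$, we may assume $\lambda_1\le\mu_1$.

\begin{theorem}\label{thm:ring}
Let $\lambda,\mu,\nu$ be partitions of $d$ with $\lambda_1\le\mu_1$. The
multiplicity of $(\lambda,\mu,\nu)$ in $R$ is
\[
\big\langle s_{(\mu_2,\mu_3,\dots)}\;s_{\lambda/(d-\mu_1)},\ s_\nu\big\rangle
-\varepsilon ,
\]
where $\varepsilon=0$ except in the following cases.
\begin{enumerate}
\item If $\lambda,\mu,\nu$ all have exactly two rows, then
$\varepsilon=g(\lambda-11,\mu-11,\nu-11)$.
\item If $\mu=(d-1,1)$ and $\lambda=\nu$ has at least three rows, then
$\varepsilon=1$.
\item If $\lambda=(d-i,1^i)$, $\mu=(d-j,1^j)$ and $\nu=(d-i-j+1,1^{i+j-1})$,
with $i,j\ge2$ and $i+j\le d$, then $\varepsilon=1$.
\end{enumerate}
\end{theorem}

As a by-product, the coordinate ring of the classical trifocal variety has
projective dimension $15$ and regularity $9$ (Corollary~\ref{cor:classical}).
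We do not treat positive characteristic or Grassmann tensors of other profiles.

\section{Outline}\label{sec:outline}

In Section~\ref{sec:bundle} we embed $R$ in a ring $\tR$ that is presented over
$S$ in degrees at most $3$. For $d\ge4$ this makes $M_d$ a quotient of the
second syzygies of $Q=\tR/R$. The idea of reaching a non-normal variety through
such a quotient is taken from the work of Sam \cite{Sam} and Huang \cite{Huang}
on Kalman varieties. In Section~\ref{sec:modules} we construct three kinds of
modules and bound their syzygies. In Section~\ref{sec:ring} we assemble $Q$
from them in two different ways, and prove Theorem~\ref{thm:ring}.
Section~\ref{sec:low} finds the generators of degree at most $5$.
Section~\ref{sec:proof} settles degree $6$, and compares the two descriptions
of $Q$ to exclude all higher degrees.

\subsection{Conventions}
Modules are graded and $G$-equivariant, and $\Tor_q(F)=\Tor^S_q(F,\CC)$. We
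write $F\le F'$ if every irreducible module occurs in $F$ at most as often as
in $F'$. The $\GL(C)$-module $F_{\lambda\mu}$ is the multiplicity space of
$S_\lambda A\otimes S_\mu B$ in $F$. We write $\ell(\lambda)$ for the number of
rows of $\lambda$, $\lambda'$ for the conjugate partition, and $[\lambda]$ for
the Specht module.

Multiplication by $V$ adds one box to each of the three partitions. So the
constituents of $F$ whose partitions contain three given partitions form a
submodule. By the Koszul complex, each constituent of $\Tor_q(F)$ is obtained
by adding boxes to a constituent of $F$.

By \eqref{eq:param}, each $R_d$ is a polynomial functor of $(A,B,C)$, and
multiplication is natural. We call a module with these properties
\emph{functorial}. Its Tor modules are polynomial functors too. Multiplicities
therefore do not depend on $a,b,c$, as long as the constituent in question is
nonzero. When working in a given degree we may thus take $a,b,c$ as large as we
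like, and we do so without comment.

\subsection{Cohomological tools}
On the space $\PP_A$ of rank one quotients of $A$, let
$0\to\cK_A\to A\otimes\cO\to\cL_A\to0$ be the tautological sequence. Bott's
theorem \cite[Cor.~4.1.9]{Weyman} gives, for $m\ge0$,
\begin{equation}\label{eq:bott}
H^j(\PP_A,\cL_A^m\otimes S_\gamma\cK_A)
=S_{(\gamma_1-1,\dots,\gamma_j-1,\;m+j,\;\gamma_{j+1},\dots)}A
\end{equation}
if the index is a partition, and zero otherwise. So nonzero cohomology with
$j>0$ requires $\gamma_j\ge m+j+1$.

We use the following form of the geometric technique of \cite[Ch.~5]{Weyman}.
Let $\cF$ be a graded sheaf of $S$-modules on a projective variety. Assume that
its graded pieces are vector bundles without higher cohomology. Let
$\cT_p(\cF)$ be its Koszul homology sheaves. The hypercohomology spectral
sequence gives
\begin{equation}\label{eq:geom}
\Tor_q(H^0(\cF))\le\bigoplus_{j\ge0}H^j(\cT_{q+j}(\cF)).
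\end{equation}
Suppose that a subbundle $\xi\subset V\otimes\cO$ acts by zero. Then
$\cT_p(\cF)$ has a filtration with quotients $\bw{n}\xi\otimes\cT'_{p-n}$,
where $\cT'$ denotes Koszul homology over $\Sym(V/\xi)$. Both facts also hold
over an exterior algebra, with the Cartan complex in place of the Koszul
complex and $S^n\xi$ in place of $\bw{n}\xi$.

\section{The trifocal variety as the image of a vector bundle}
\label{sec:bundle}

On $\PP_A\times\PP_B$ let $\xi=\cK_A\otimes\cK_B\otimes C$ and $\eta=V/\xi$.
The total space of $\eta^*$ maps onto the cone over $X$, so
\[
R\subset\tR:=H^0(\PP_A\times\PP_B,\Sym\eta).
\]
Put $W=(11,11,11)$. The first statement below is a special case of the
calculation in \cite[\S4]{Fei}.

\begin{prop}\label{prop:tR}
The $S$-module $\tR$ is generated by $1$ and by a copy of $W$ in degree $2$,
with all relations in degree $3$. If $\lambda,\mu\vdash d$ and
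$\lambda_1\le\mu_1$, then $\tR_{\lambda\mu}$ has character
$s_{(\mu_2,\mu_3,\dots)}\,s_{\lambda/(d-\mu_1)}$. In particular,
\begin{equation}\label{eq:vanish}
\tR_{\lambda\mu}=0\qquad\text{if }\lambda_1+\mu_1<d .
\end{equation}
\end{prop}

\begin{proof}
By \cite[Thm.~5.1.2]{Weyman} there is a minimal free complex whose $q$-th term
is $\bigoplus_jH^j(\bw{q+j}\xi)\otimes S(-q-j)$ and whose homology in degree
$-i$ is $H^i(\Sym\eta)$. Let $n>0$. By \eqref{eq:bott}, a summand of
$\bw{n}\xi$ can have cohomology only in a bidegree $(j_A,j_B)$ with
$j_A,j_B\ge1$ and $n\ge h(h+1)$, where $h=\max(j_A,j_B)$. It contributes to
$q=n-j_A-j_B$. This is at least $2$ if $h\ge2$, and equals $n-2\ge0$ if $h=1$.
So $\Sym\eta$ has no higher cohomology, and the presentation is as stated. The
generator $W$ is $H^2(S^2\cK_A\otimes S^2\cK_B\otimes\bw2C)$.

The character of $\tR_d$ is now the Euler characteristic of
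\[
\bigoplus_{p+|\alpha|+|\beta|=d}
(\cL_A^{d-|\alpha|}\otimes S_\alpha\cK_A)\otimes
(\cL_B^{d-|\beta|}\otimes S_\beta\cK_B)\otimes
S^pC\otimes S_\alpha C\otimes S_\beta C ,
\]
which is an associated graded bundle of $S^d\eta$. The first factor contributes
$(-1)^{i-1}S_\lambda A$ exactly when
\[
\alpha=\lambda^{[i]}:=(\lambda_1+1,\dots,\lambda_{i-1}+1,\lambda_{i+1},\dots),
\qquad d-|\alpha|=\lambda_i-i+1 .
\]
Likewise $\beta=\mu^{[j]}$, and then $p=(\lambda_i-i+1)+(\mu_j-j+1)-d$. For
$j\ge2$ this gives $p\le\mu_1+\mu_2-1-d<0$. Hence $j=1$, and the character is
\[
s_{(\mu_2,\mu_3,\dots)}\sum_i(-1)^{i-1}
h_{\lambda_i-i+1-(d-\mu_1)}\,s_{\lambda^{[i]}},
\]
where $h_p$ is the complete symmetric function. The sum is the first column
expansion of the Jacobi--Trudi determinant for $s_{\lambda/(d-\mu_1)}$.
\end{proof}

To bound $R$ from below we pass to symmetric groups, as Raicu does for secant
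varieties in \cite{Raicu}. Under Schur--Weyl duality, $S_{\lambda\mu}$
corresponds to the $\fS_d$-module $[\lambda]\otimes[\mu]$.

\begin{prop}\label{prop:multi}
The module $R_{\lambda\mu}$ corresponds to the submodule
\[
\sum_{J\subset\{1,\dots,d\}}[\lambda]^{\fS_{J^c}}\otimes[\mu]^{\fS_J}
\ \subset\ [\lambda]\otimes[\mu].
\]
In particular, $R_{\lambda\mu}=S_{\lambda\mu}$ if
$\max(\lambda_1,\mu_1)\ge d-1$.
\end{prop}

\begin{proof}
Consider the part of $R_d$ that is multilinear in $d$ slices. Its dual is
spanned by the tensors $T_1\otimes\dots\otimes T_d$ with
$T_k=u\otimes y_k+x_k\otimes v$. By multilinearity it suffices to take
$T_k=x_k\otimes v$ for $k$ in some set $J$, and $T_k=u\otimes y_k$ for
$k\notin J$. For fixed $J$ these tensors span
$(A^{*\otimes d})^{\fS_{J^c}}\otimes(B^{*\otimes d})^{\fS_J}$. This proves the
first statement. If $\mu_1\ge d-1$, the spaces $[\mu]^{\fS_J}$ with $|J|=d-1$
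are nonzero and so span $[\mu]$, while $\fS_{J^c}$ is trivial. The case
$\lambda_1\ge d-1$ is symmetric.
\end{proof}

Let $Q=\tR/R$. Tensoring with $[d]\oplus[d-1,1]$ is restriction to $\fS_{d-1}$
followed by induction. So the two propositions show that $Q_{\lambda\mu}=0$ if
$\lambda$ or $\mu$ is $(d)$, and that
\begin{equation}\label{eq:Qeasy}
Q_{\lambda,(d-1,1)}=Q_{(d-1,1),\lambda}=S_\lambda C
\qquad\text{for }\lambda\ne(d).
\end{equation}
Together with \eqref{eq:vanish} this gives
\begin{equation}\label{eq:Q3}
Q_3=(21,21,21)\oplus W_A\oplus W_B,
\end{equation}
where $W_A=(21,111,111)$ and $W_B=(111,21,111)$. Thus $Q$ is the quotient of
$S\otimes W$ by the submodule generated by the other five constituents of
$V\otimes W$. In particular $Q$ is functorial. Finally, the exact sequence
$\Tor_2(Q)\to\Tor_1(R)\to\Tor_1(\tR)$ gives
\begin{equation}\label{eq:MQ}
M_d\le\Tor_2(Q)_d\qquad\text{for }d\ge4 .
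\end{equation}

\section{Two-row, determinantal and hook modules}\label{sec:modules}

\subsection{Two-row modules}
Let $N$ be the quotient of $S\otimes W$ by all constituents in which some
partition has at least three rows. In format $2\times2\times2$ we have
$N=S\otimes W$. So the multiplicities of $N$ are the numbers $\varepsilon$ in
Theorem~\ref{thm:ring}(1). Let $N'\subset N$ be the sum of the constituents
with $\lambda\supset22$ and $\mu\supset22$.

\begin{prop}\label{prop:N}\leavevmode
\begin{enumerate}
\item $\Tor_1(N)$ lies in degree $3$, and $\Tor_2(N)$ lies in degrees $4$ and
$6$.
\item A constituent of $\Tor_2(N)_6$ either has at least two partitions equal
to $222$, or is a permutation of $(222,33,33)$ and has multiplicity one.
\item Every constituent of $\Tor_2(N')$ with $\ell(\nu)\ge4$ has degree $6$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ be $N$ or $N'$. We start from the format $2\times2\times2$ and enlarge
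one factor at a time. To enlarge $A$, use the Grassmannian of rank two
quotients, with its sequence $0\to\cK\to A\otimes\cO\to\cQ\to0$. The sheaf
$F(\cQ,B,C)$ has sections $F(A,B,C)$ and no higher cohomology. By
\eqref{eq:geom},
\[
\Tor_q(F(A,B,C))\le\bigoplus_{i+n-j=q}
H^j\big(\Tor_i(F(\cQ,B,C))\otimes\bw{n}(\cK\otimes B\otimes C)\big).
\]
The bundles that occur are $S_\kappa\cQ\otimes S_\alpha\cK$ with $\kappa_2\ge1$
and $|\alpha|=n$. In Bott's algorithm each part $\alpha_t$ moves past
$j_t\in\{0,1,2\}$ entries of $\kappa$, and $j=\sum j_t$. The case $j_t=1$ needs
$\alpha_t\ge\kappa_2+2$ and $\kappa_1>\kappa_2$. The case $j_t=2$ needs
$\alpha_t\ge\kappa_1+3$. So each nonzero part of $\alpha$ contributes at least
$1$ to $n-j$, and at least $2$ if it moves.

Take $F=N$, which is free in format $2\times2\times2$, and let $q\le2$. Terms
with $j=0$ preserve the difference between internal and homological degree. A
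term with $j>0$ must have $q=2$ and $i=0$. Then $\kappa=11$ and $\alpha=(4)$,
and the term is
\[
S_{222}A\otimes\bw4(B\otimes C)\otimes\bw2B\otimes\bw2C ,
\]
of degree $6$. In later steps it contributes to $\Tor_2$ only through $n=0$, so
it stays unchanged. This proves (1). It also shows that each constituent of
$\Tor_2(N)_6$ has the partition $222$ in the factor at whose step it arose. If
$222$ occurs only once in a constituent, enlarge that factor first. The other
two factors then have dimension $2$, and the displayed term is $(222,33,33)$.
This proves (2).

For (3), enlarge $C$ last. If $\ell(\nu)\ge4$, then $\alpha$ has at least two
parts, so $q=2$ forces $\alpha=11$ and $i=0$. It remains to show that $N'$ is
generated in degree $4$, and this can be tested in format $2\times2\times2$.
There $N'=(\mathfrak p_A\cap\mathfrak p_B)\otimes W$, where $\mathfrak p_A$ and
$\mathfrak p_B$ are the ideals of $2\times2$ minors of two $2\times4$
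flattenings. Each is prime of codimension $3$ and degree $4$. A pencil of
singular $2\times2$ matrices has a common kernel or a common image. Hence the
three coefficients of $\det(z_1T_1+z_2T_2)$ have the same zero set as
$\mathfrak p_A\cap\mathfrak p_B$. They form a complete intersection of degree
$8=4+4$, which is therefore reduced. So these three quadrics generate
$\mathfrak p_A\cap\mathfrak p_B$.
\end{proof}

\subsection{Determinantal modules}
For $\sigma\in\{11,111,22\}$, let $\fa_\sigma\subset\Sym(B\otimes C)$ be the
ideal generated by $S_\sigma B\otimes S_\sigma C$. By \cite{DEP},
\begin{equation}\label{eq:DEP}
\fa_\sigma=\bigoplus_{\mu\supset\sigma}S_\mu B\otimes S_\mu C ,
\end{equation}
and this holds for every partition $\sigma$. For rectangular $\sigma$, Raicu
and Weyman \cite[Thm.~3.1]{RW} computed the syzygies of $\fa_\sigma$. We need
only that $\Tor_i(\fa_\sigma)$ lies in degree $|\sigma|+i$ for $i\le2$. Define
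\[
P_A^\sigma=\bigoplus_dH^0(\PP_A,\cL_A^{d-1}\otimes\cK_A)\otimes(\fa_\sigma)_d
=\bigoplus_{\mu\supset\sigma}\big((|\mu|-1,1),\mu,\mu\big).
\]
Here $V$ acts through $\cL_A\otimes B\otimes C$. Define $P_B^\sigma$ by
exchanging $A$ and $B$.

\begin{prop}\label{prop:P}
Each $P_A^\sigma$ is generated in degree $|\sigma|$. The module
$\Tor_2(P_A^{22})$ lies in degree $6$, and $\Tor_1(P_A^{111})$ lies in degree
$4$. Every constituent of $\Tor_2(P_A^{111})$ has degree $5$ or has
$\lambda=33$.
\end{prop}

\begin{proof}
By \eqref{eq:geom}, $\Tor_q(P_A^\sigma)$ is bounded by the terms
\[
\Tor_i(\fa_\sigma)_f\otimes
H^j\big(\cL_A^{f-1}\otimes\cK_A\otimes\bw{n}(\cK_A\otimes B\otimes C)\big)
\]
with $i+n-j=q$. For $q\le2$, those with $j=0$ have degree $|\sigma|+q$. If
$j>0$, then \eqref{eq:bott} gives $n+1\ge j(f+j)$, so $q\ge|\sigma|-1$.
Equality forces $i=0$, $j=1$ and $n=f=|\sigma|$, and then
$\lambda=(|\sigma|,|\sigma|)$.
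\end{proof}

\subsection{Hook modules}
These modules are easiest to construct after transposing the third partition.
Evaluate a functorial module on a purely odd space $C$, whose underlying vector
space we call $D$. The result is a module over the exterior algebra of
$V'=A\otimes B\otimes D$. This operation is exact, commutes with Tor, and
replaces $S_\nu C$ by $S_{\nu'}D$; see the discussion of transpose duality in
\cite{SS}. We keep the label $(\lambda,\mu,\nu)$ for
$S_\lambda A\otimes S_\mu B\otimes S_{\nu'}D$.

Let $\Sigma=\PP_A\times\PP_B\times\PP_D$ be the Segre variety, with
$\cL=\cL_A\otimes\cL_B\otimes\cL_D$, and let $\widehat\Sigma$ be its cone
without the vertex. Fix $r,s\ge1$. Consider the sheaf of ideals in the de Rham
algebra of $\widehat\Sigma$ generated by the pullback of
$\Omega^r_{\PP_A}\boxtimes\Omega^s_{\PP_B}$. It is stable under the exterior
derivative $\dd$ and under contraction $\iota$ with the Euler field. Let
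$\Gamma^k_d$ be the space of its global $k$-forms that are homogeneous of
degree $d$. Define
\[
H^{rs}=\bigoplus_{d>0}\Gamma^d_d\big/\dd\Gamma^{d-1}_d .
\]
An element $f\in V'$ acts by $\omega\mapsto\omega\wedge\dd f$.

The $1$-forms of degree $1$ form a bundle $\theta$ on $\Sigma$. It is a
quotient of $V'\otimes\cO$ and an extension of $\cL$ by
$\Omega_\Sigma\otimes\cL$. Let $\cJ\subset\bigwedge\theta$ be the ideal
generated by
\[
\cJ^{r+s}=(\cL_A^s\otimes\bw{r}\cK_A)\otimes(\cL_B^r\otimes\bw{s}\cK_B)
\otimes\cL_D^{r+s}.
\]
Then $\Gamma_d^k=H^0(\cJ^k\otimes\cL^{d-k})$. Let $\cE^k$ be the sum of the
bundles $\Omega^i\boxtimes\Omega^j\boxtimes\Omega^l$ with $i\ge r$, $j\ge s$
and $i+j+l=k$. Contraction gives exact sequences
\[
0\to\cE^k\otimes\cL^d\to\cJ^k\otimes\cL^{d-k}
\xrightarrow{\ \iota\ }\cE^{k-1}\otimes\cL^d\to0 .
\]
For $d>0$ these bundles have no higher cohomology, by Bott vanishing. Moreover
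$\dd\iota+\iota\dd$ is multiplication by $d$. So $(\Gamma_d^\bullet,\dd)$ is
exact, and $H^{rs}_d\cong H^0(\cE^d\otimes\cL^d)$. By \eqref{eq:bott},
\begin{equation}\label{eq:H}
H^{rs}_d=\bigoplus_{\substack{i\ge r,\ j\ge s\\ i+j\le d}}
\big((d-i,1^i),\,(d-j,1^j),\,(d-i-j+1,1^{i+j-1})\big).
\end{equation}
In particular the natural maps $H^{22}\to H^{12}\to H^{11}$ are injective.

\begin{prop}\label{prop:H}\leavevmode
\begin{enumerate}
\item $H^{rs}$ is generated in degree $r+s$.
\item $\Tor_2(H^{11})$ lies in degrees at most $6$.
\item A constituent of $\Tor_1(H^{22})$ has degree $5$ or has
$\lambda=\mu=331$.
\item A constituent of $\Tor_2(H^{12})_6$ has $\lambda=33$ or $\mu\supset221$.
\end{enumerate}
\end{prop}

\begin{proof}
The de Rham complex gives an exact sequence of modules
\[
\cdots\to H^0(\cJ\otimes\cL^2)\to H^0(\cJ\otimes\cL)\to H^0(\cJ)\to H^{rs}\to0,
\]
in which $\cJ^k\otimes\cL^t$ has degree $k+t$. With \eqref{eq:geom} it yields
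\[
\Tor_q(H^{rs})\le\bigoplus_{t,j\ge0}H^j(\cT_p(\cJ)\otimes\cL^t),
\qquad p=q+j-t .
\]
Locally, $\cJ$ is a tensor product of modules over smaller exterior algebras: a
residue field, a free module, and two powers of maximal ideals. Each of these
has a linear resolution; for the powers see \cite[\S5]{EFS}. So $\cT_p(\cJ)$
lies in degree $r+s+p$, and the term indexed by $j$ has degree $r+s+q+j$.

The subbundle $\xi=\cK_A\otimes\cK_B\otimes D$ acts by zero. So $\cT_p(\cJ)$ is
filtered by the bundles $\cT'_{p_1}\otimes S^{p_2}\xi$ with $p_1+p_2=p$. By
linearity, $\cT'_{p_1}\subset\cJ^{r+s}\otimes S^{p_1}(V'/\xi)$. Replace
$\cT'_{p_1}$ by the sum of its irreducible homogeneous factors, and keep the
factor $D$ of $\xi$ as a constant. We are left with summands of bundles
\[
\cJ^{r+s}\otimes\cL^t\otimes\cV_1\otimes\dots\otimes\cV_{p_1}
\otimes(\cK_A\otimes\cK_B)^{\otimes p_2}\otimes D^{\otimes p_2}.
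\]
Each $\cV_k$ is a product of one bundle, $\cK$ or $\cL$, from each of the three
projective spaces, and no $\cV_k$ contains both $\cK_A$ and $\cK_B$.

Let $n_A$ and $n_B$ count the occurrences of $\cK_A$ and $\cK_B$ among these
$p$ factors, so that $n_A+n_B\le p+p_2$. Write $j=j_A+j_B+j_D$ by the K\"unneth
formula. On $\PP_A$ we have bundles $\cL_A^m\otimes S_\gamma\cK_A$, where
$m=s+t+p-n_A$ and $\gamma$ is obtained from $1^r$ by adding $n_A$ boxes. On
$\PP_D$ we have $m\ge r+s$ and $|\gamma|\le p_1$. By \eqref{eq:bott}, a nonzero
term satisfies
\begin{equation}\label{eq:ineq}
n_A\ge j_A(s+j_A+1)-\min(r,j_A),\qquad p_1\ge j_D(r+s+j_D+1),
\end{equation}
and the analogue of the first inequality for $B$. If $j_A>0$, then also
$n_A\ge m+1$, so $2n_A\ge p+2$. Consequently
\begin{equation}\label{eq:both}
p_2\ge2\qquad\text{if }j_A>0\text{ and }j_B>0 .
\end{equation}

(1) On each factor $m\ge1$. So a term with $j>0$ has a partition containing
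$22$. But $\Tor_0(H^{rs})$ is a quotient of $H^{rs}$, which contains only
hooks. Hence $j=0$.

(2) Let $r=s\in\{1,2\}$ and $q\le2$. We claim that $j\le2$. Put
$h=\max(j_A,j_B,j_D)$. By \eqref{eq:ineq},
\[
h(h+2)-1\le p\le2+j\le2+3h ,
\]
so $h\le2$. Suppose $h=2$. Then $7\le p\le8$ and $j\ge5$. Since $j_D=2$ needs
$p\ge10$, we get $(j_A,j_B,j_D)=(2,2,1)$ and $p=n_A=n_B=7$. This forces
$p_1=0$, which contradicts $j_D=1$. So $h\le1$. If $j=3$, then $p_1\ge4$ and
$p_2\ge2$ by \eqref{eq:ineq} and \eqref{eq:both}, whereas $p\le5$. This proves
the claim, and (2) follows.

(3) By the claim, $p\le1+j\le3$, so $j_D=0$. If $j_A>0$, then
$n_A\ge m+1\ge3$, and the same holds for $B$. So $j>0$ forces $p=3$ and
$j_A=j_B=1$. On both factors we then have $m=2$ and $\gamma=41$, which gives
$331$.

(4) Here $j=1$ and $p\le3$, so $j_D=0$. If $j_A=1$, then $m=2$ and
$\gamma=(4)$, which gives $\lambda=33$. If $j_B=1$, then
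$\mu=(\gamma_1-1,m+1,\gamma_2,\dots)$ with $m\ge1$ and $\gamma_2\ge1$.
\end{proof}

\section{The coordinate ring}\label{sec:ring}

We first record some facts about $\fS_4$ and $\fS_5$.

\subsection{Degree four}\label{ss:four}
By Proposition~\ref{prop:tR},
\begin{gather*}
\tR_{22,22}=s_4+s_{31}+s_{22},\qquad \tR_{22,211}=s_{31}+s_{211},\\
\tR_{211,211}=s_{22}+s_{211}+s_{1111}.
\end{gather*}
Realize $[211]$ on $\CC^3$ by the rotations of a cube. The three pairs of
disjoint transpositions are indexed by $i=1,2,3$. The two members of the $i$-th
pair fix $e_j+e_k$ and $e_j-e_k$ respectively, where $\{i,j,k\}=\{1,2,3\}$.
Both members fix a vector $p_i\in[22]$, and any two of the $p_i$ span $[22]$.

For $(22,211)$, the submodule in Proposition~\ref{prop:multi} thus contains all
$p_i\otimes e_j$ with $i\ne j$. So it is all of
$[22]\otimes[211]=[31]\oplus[211]$. For $(211,211)$ it contains
$(e_j+e_k)\otimes(e_j-e_k)$ and the transposed tensor, hence
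$\bw2\CC^3=[211]$. We conclude:
\begin{equation}\label{eq:four}
Q_{22,211}=0,\qquad Q_{211,211}\le S_{22}C\oplus S_{1111}C .
\end{equation}

\subsection{Degree five}\label{ss:five}
The table lists the multiplicities of $\nu=311$, $221$, $2111$, $1^5$, in that
order. The column $S$ consists of Kronecker coefficients of $\fS_5$, and the
column $\tR$ comes from Proposition~\ref{prop:tR}. The last two columns follow
from Proposition~\ref{prop:Q} below and are used only in
Section~\ref{sec:low}. Up to exchanging $\lambda$ and $\mu$, the table contains
every pair with $\lambda_1,\mu_1\le3$ for which one of these $\nu$ occurs.
\[
\begin{array}{c|c|c|c|c}
\lambda,\mu & S & \tR & Q & I(X)\\ \hline
32,\ 32      & 1,1,1,0 & 1,1,0,0 & 0       & 0,0,1,0\\
32,\ 311     & 2,1,1,0 & 2,1,1,0 & 0       & 0\\
311,\ 311    & 1,2,1,1 & 1,2,2,1 & 0,0,1,0 & 0\\
221,\ 32     & 1,1,1,1 & 1,1,0,0 & 0       & 0,0,1,1\\
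221,\ 311    & 2,1,1,0 & 1,1,1,0 & 0       & 1,0,0,0\\
2111,\ 32    & 1,1,1,0 & 1,0,1,0 & 0       & 0,1,0,0\\
2111,\ 311   & 1,1,1,0 & 0,1,1,1 & 0,0,0,1 & 1,0,0,0\\
1^5,\ 32     & 0,1,0,0 & 0       & 0       & 0,1,0,0\\
1^5,\ 311    & 1,0,0,0 & 0       & 0       & 1,0,0,0\\
221,\ 221    & 1,1,1,0 & 0       & 0       & 1,1,1,0\\
2111,\ 221   & 1,1,0,0 & 0       & 0       & 1,1,0,0\\
2111,\ 2111  & 1,0,0,0 & 0       & 0       & 1,0,0,0
\end{array}
\]

Realize $[41]$ as the vectors in $\CC^5$ with sum zero. Among $5\times5$
matrices with zero diagonal and zero row sums, the skew-symmetric ones form
$[311]$ and the symmetric ones form $[32]$. Take the column vectors
\[
e=(2,2,2,-3,-3),\quad f=(0,0,0,1,-1),\quad z=(1,-1,0,0,0).
\]
Let $\Phi=ef^t-fe^t\in[311]$ and $\Theta=zf^t+fz^t\in[32]$. Let $\Psi\in[32]$
have off-diagonal entries $1$ within $\{1,2,3\}$, $3$ within $\{4,5\}$, and
$-1$ elsewhere. Then $e,f,\Phi,\Psi$ are fixed by $\fS_3$, and $f,\Phi,\Theta$
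change sign under $(45)$. From $\Phi^2=-2ee^t-30ff^t$, $\Psi e=5e$ and
$\Psi f=-3f$ we obtain
\begin{equation}\label{eq:traces}
\begin{aligned}
\tr\Phi^2&=-120,& \tr(\Phi^2\diag e)&=240,& e^t\Phi f&=60,\\
\tr(\Psi\Phi^2)&=-120,& \tr(\Psi\Phi\diag f)&=-48,&
\tr(\Theta\Phi\diag z)&=-8.
\end{aligned}
\end{equation}

Apply Proposition~\ref{prop:multi} with $J=\{1,2,3\}$, and twist the first and
third factors by the sign character. It shows that $(\lambda,311,\nu)$ occurs
in $R$ if some invariant form on $[\lambda']\otimes[311]\otimes[\nu']$ is
nonzero on a tensor whose first factor changes sign under $(45)$ and whose
second factor is $\Phi$. The first three numbers in \eqref{eq:traces} and the
last one therefore show that $R$ contains
\begin{equation}\label{eq:five}
\begin{gathered}
(311,311,1^5),\quad(311,311,2111),\\
(2111,311,2111),\quad(221,311,2111).
\end{gathered}
\end{equation}

\subsection{The structure of $Q$}
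Each of $N$, $P_A^{11}$, $P_B^{11}$ and $H^{11}$ is generated by $W$. In degree
$3$, each has only constituents listed in \eqref{eq:Q3}. By the presentation of
$Q$, all four are quotients of $Q$. For hook modules, statements of this kind
are understood after transposing the third partition.

\begin{prop}\label{prop:Q}
There are submodules $L\subset K\subset Q$ with
\[
Q/K\cong N,\qquad K/L\cong P_A^{111}\oplus P_B^{111},\qquad L\cong H^{22}.
\]
There are also submodules $L'\subset K'\subset Q$ with
\[
Q/K'\cong H^{11},\qquad K'/L'\cong P_A^{22}\oplus P_B^{22},\qquad L'\cong N'.
\]
\end{prop}

\begin{proof}
Let $K$ be the kernel of $Q\to N$. By Proposition~\ref{prop:N}(1) it is
generated by $K_3=W_A\oplus W_B$. The map $Q\to P_A^{11}$ kills $W_B$ and sends
$W_A$ onto the generators of $P_A^{111}$. The same holds with $A$ and $B$
exchanged. So $K$ maps onto $P_A^{111}\oplus P_B^{111}$, bijectively in degree
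$3$. By Proposition~\ref{prop:P}, the kernel $L$ is generated in degree $4$.

Every constituent of $L$ has $\ell(\nu)\ge3$. It also has
$\lambda_1,\mu_1\le d-2$, because the constituents in \eqref{eq:Qeasy} survive
in $P_A^{11}$ or $P_B^{11}$. By \eqref{eq:vanish} and \S\ref{ss:four}, it
follows that
\[
L_4\le E:=(211,211,1111).
\]
Now $E$ occurs in $H^{11}$, where it generates $H^{22}$, and it does not occur
in $Q/L$. Hence $L_4=E$, and $L$ maps onto $H^{22}$.

The generators of the kernel of $L\to H^{22}$ occur both in $\Tor_1(H^{22})$
and in $\tR$. By Proposition~\ref{prop:H}(3) and \eqref{eq:vanish}, they have
degree $5$, so they occur in $V\otimes E$. Up to symmetry, \eqref{eq:vanish}
leaves $\mu=311$, $\lambda\in\{311,221,2111\}$ and $\nu\in\{2111,1^5\}$. For
these triples, the multiplicities of $\tR$ in the table are exhausted by the
constituents \eqref{eq:five} of $R$ together with the constituents
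$(311,311,2111)$ and $(2111,311,1^5)$ of $H^{22}$. So the kernel is zero.

We now know all constituents of $Q$. Those consisting of three hooks are
exactly the constituents of $H^{11}$, each occurring once. Let $K'$ be the sum
of the others, so that $Q/K'\cong H^{11}$. Let $L'$ be the sum of the
constituents with $\lambda,\mu\supset22$. None of these occurs in $K$, so $L'$
maps isomorphically onto $N'$. The remaining constituents of $K'$ are those of
$P_A^{22}$ and $P_B^{22}$. The map $Q\to P_A^{11}\oplus P_B^{11}$ therefore
identifies $K'/L'$ with $P_A^{22}\oplus P_B^{22}$.
\end{proof}

Theorem~\ref{thm:ring} follows from Propositions~\ref{prop:tR}
and~\ref{prop:Q}. In the classical format $L=0$, and we obtain more.

\begin{cor}\label{cor:classical}
For $a=b=c=3$, the ring $R$ has depth $12$, projective dimension $15$ and
Castelnuovo--Mumford regularity $9$.
\end{cor}

\begin{proof}
The resolution in \cite[\S4]{Fei} (three arrows, dimension vectors $(3,3)$ and
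$(2,1)$) shows that $\tR$ is Cohen--Macaulay of dimension $19$ and regularity
$4$.

Each of $N$ and $P_A^{111}$ has the form $H^0(Y,\Sym\zeta\otimes\cV)$, with no
higher cohomology, for a quotient bundle $\zeta$ of $V\otimes\cO_Y$. Put
$\cV^\vee=\omega_Y\otimes\det\zeta\otimes\cV^*$. Suppose that
$\Sym\zeta\otimes\cV^\vee$ has no higher cohomology either. Then the module is
Cohen--Macaulay of dimension $\dim Y+\operatorname{rank}\zeta$, with canonical
dual $H^0(\Sym\zeta\otimes\cV^\vee)$, by duality \cite[Thm.~5.1.4]{Weyman}.

For $N$, the base $Y$ is a product of three Grassmannians $\mathrm{Gr}(2,3)$,
$\zeta=\cQ\boxtimes\cQ\boxtimes\cQ$, and $\cV=(\det\cQ)^{\boxtimes3}$ lies in
degree $2$. So $\cV^\vee\cong\cO_Y$ lies in degree $6$. For $P_A^{111}$ we have
$Y=\PP_A$, $\zeta=\cL_A^{\oplus9}$, and $\cV=\cL_A^2\otimes\cK_A$ in degree
$3$. So $\cV^\vee\cong\cL_A^5\otimes\cK_A$ lies in degree $6$. In both cases
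the vanishing holds by Bott's theorem, and $H^0(\cV^\vee)\ne0$. Thus $N$ and
$P_A^{111}$ are Cohen--Macaulay of dimensions $14$ and $11$, and their local
cohomology has top degree $-6$.

By Proposition~\ref{prop:Q}, $H^i_{\mathfrak m}(R)$ is nonzero exactly for
$i=12,15,19$. Its top degrees are $-6$, $-6$ and $-15$. The three assertions
follow.
\end{proof}

\begin{remark}
For $a=b=c=3$, Theorem~\ref{thm:ring} gives $\dim R_4=32400-5265=27135$ and
$\dim R_5=201609-35559=166050$. These agree with the values computed by machine
in \cite{AO}.
\end{remark}

\section{Generators of degree at most five}\label{sec:low}

By Proposition~\ref{prop:multi} and \eqref{eq:vanish}, $I(X)$ is zero below
degree $3$, and $I(X)_3=(111,111,3)$.

For the next two degrees we use the following consequence of Schur--Weyl
duality. The ideal generated by the isotypic component $(\alpha,\beta,\gamma)$
of $S_k$ contains a copy of $(\lambda,\mu,\nu)$ if and only if some
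$\fS_d$-invariant form on $[\lambda]\otimes[\mu]\otimes[\nu]$ is nonzero on a
product of vectors of $\fS_k$-types $\alpha,\beta,\gamma$. For the cubics,
twist the first two factors by the sign character. The condition becomes that a
form on $[\lambda']\otimes[\mu']\otimes[\nu]$ is nonzero on three
$\fS_3$-fixed vectors.

\begin{prop}\label{prop:low}
The modules $M_4$ and $M_5$ are as stated in Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
We have $[22]^{\otimes2}=[4]+[22]+[1111]$ and
$[211]^{\otimes2}=[4]+[31]+[22]+[211]$. By Theorem~\ref{thm:ring}, $I(X)_4$ is
multiplicity free. It consists of the three stated quartic modules and the five
modules for which $(\lambda',\mu',\nu)$ is $(4,4,4)$, $(31,31,31)$ or a
permutation of $(4,31,31)$. These five are generated by the cubics. Indeed, the
forms $\sum x_i^2$ and $\sum x_i^3$ are nonzero on the $\fS_3$-fixed vector
$(1,1,1,-3)\in[31]$. The three stated modules are not generated by the cubics,
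because in each of them $\lambda$ or $\mu$ has only two rows.

Now let $d=5$. Since $\Tor_2(N)_5=0$, we have $M_5\le\Tor_2(K)_5$ by
\eqref{eq:MQ}. So every minimal generator has $\ell(\nu)\ge3$ and appears in
the last column of the table in \S\ref{ss:five}. That column is multiplicity
free, and its entries fall into three groups.

First take $\nu=311$ and $(\lambda,\mu)\ne(221,221)$. Then $(\lambda',\mu')$ is
one of
\[
(5,311),\quad(41,311),\quad(41,41),\quad(32,311),\quad(41,32).
\]
The first five numbers in \eqref{eq:traces}, in this order, show that these
modules are generated by the cubics.

Next suppose that one partition is $2111$ or $1^5$ and the other two lie in
$\{32,221\}$. Twist the former and one of the latter by the sign character. We
get a nonzero invariant form on $[\rho]\otimes[\sigma]\otimes[\tau]$, with
$\rho,\sigma\in\{32,221\}$ and $\tau\in\{5,41\}$. Inserting the $\fS_4$-fixed
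vector of $[\tau]$ gives a nonzero $\fS_4$-map $[\rho]\to[\sigma]$. The
restrictions of $[32]$ and $[221]$ to $\fS_4$ are $[31]+[22]$ and $[22]+[211]$.
If $\rho\ne\sigma$, the map must be nonzero on $[22]$. If $\rho=\sigma$, the
map is scalar (for $\tau=5$) or traceless (for $\tau=41$), so it is nonzero on
both summands. In either case the module is generated by the quartics.

The remaining entries are $(221,221,311)$ and $(221,221,221)$. They have no
partition with four rows, so the quartics do not contribute to them. Multiples
of the cubics with $\lambda=\mu=221$ come from the summand
$\bw2A\otimes\bw2B\otimes S^2C$ of $S^2V$. For such multiples $S_\nu C$ occurs
in $S^3C\otimes S^2C$, so $\ell(\nu)\le2$. Hence both modules consist of
minimal generators.
\end{proof}

\section{Young's orthogonal form and the proof of the main theorem}
\label{sec:proof}

Two Koszul homology groups of degree $6$ need a direct calculation. We use
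Young's orthogonal form for skew shapes with three boxes (see \cite{OV}). The
$\fS_3$-module $[\lambda/\alpha]$ has an orthonormal basis of standard
tableaux. We record a tableau $\mathsf t$ by the contents $(c_1,c_2,c_3)$ of
its boxes, in order. The transposition $\tau_k=(k,k+1)$ acts by
\[
\tau_k\mathsf t=\rho^{-1}\,\mathsf t+\sqrt{1-\rho^{-2}}\;\mathsf t^*,
\qquad \rho=c_{k+1}-c_k ,
\]
where $\mathsf t^*$ is $\mathsf t$ with $k$ and $k+1$ exchanged. Let $\Delta$
be the diagonal part of $\tau_1$. The off-diagonal part always changes the
first box. For $\alpha=111$ the eigenvalues of $\Delta$ are
\begin{equation}\label{eq:Delta}
\begin{array}{c|ccc|cc}
(c_1,c_2)&(1,2)&(1,0)&(1,-3)&(-3,1)&(-3,-4)\\ \hline
\Delta&1&-1&-1/4&1/4&-1
\end{array}
\end{equation}

Suppose that $F_3=W_A$ and that $F_4$ is a quotient of the multiplicity free
module $V\otimes W_A$. The multiplicity space of $(\lambda,\mu,\nu)$ in
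$V^{\otimes3}\otimes W_A$ is the $\fS_3$-module
\[
Y=[\lambda/21]\otimes[\mu/111]\otimes[\nu/111].
\]
Its multiplicity space in $V^{\otimes2}\otimes F_4$ is the subspace $Z$ spanned
by the triples of tableaux whose first boxes give a constituent of $F_4$. Up to
a scalar, the Koszul map
\[
\partial:\bw3V\otimes F_3\to\bw2V\otimes F_4
\]
is the orthogonal projection from the alternating part of $Y$ to the
$(-1)$-eigenspace of $\tau_2$ in $Z$. Its adjoint is the antisymmetrizer
$\operatorname{Alt}$. So the multiplicity of $(\lambda,\mu,\nu)$ in
$\operatorname{coker}\partial$ is
\begin{equation}\label{eq:coker}
\dim\{z\in Z:\ \tau_2z=-z,\ \operatorname{Alt}z=0\}.
\end{equation}
Equivalently, it is the multiplicity of the sign character in the kernel of the
natural map $\Ind_{\langle\tau_2\rangle}^{\fS_3}Z\to Y$.

\begin{prop}\label{prop:33}
We have
\[
\Tor_2(P_A^{111})_6\le(33,411,222)\oplus(33,321,321)\oplus(33,222,411).
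\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:P} we may take $\lambda=33$. Then $[33/21]\cong[21]$
and $Z=p\otimes Z'$. Here $p$ is fixed by $\tau_2$, and
$Z'\subset[\mu/111]\otimes[\nu/111]$ is spanned by the pairs of tableaux with
the same first box. The only linear relation among the three translates of $p$
is that their sum is zero. So \eqref{eq:coker} is the dimension of the space of
alternating $\varphi\in Z'$.

View $\varphi$ as a map $[\mu/111]\to[\nu/111]$. It anticommutes with
transpositions and preserves the first box, so $\varphi\Delta=-\Delta\varphi$.
By \eqref{eq:Delta}, $\varphi$ kills every tableau with $c_1=-3$ or $c_2=-3$.
Applying $\tau_2$ shows that it also kills those with $c_3=-3$. Hence
$\varphi=0$ if $\ell(\mu)\ge4$, and symmetrically if $\ell(\nu)\ge4$.

We may therefore take $b=c=3$. The alternating elements of
$[\mu/111]\otimes[\nu/111]$ count the copies of $S_\mu B\otimes S_\nu C$ in
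$\bw3(B\otimes C)\otimes\bw3B\otimes\bw3C$. The Cauchy formula gives the three
stated modules.
\end{proof}

Let $K_A\subset Q$ be the sum of the constituents with $\ell(\mu)\ge3$. By
Proposition~\ref{prop:Q} there is an exact sequence
$0\to L\to K_A\to P_A^{111}\to0$. The map $Q\to H^{11}$ sends $K_A$ onto
$H^{12}$, bijectively in degrees at most $4$. In particular $(K_A)_4$ is a
quotient of $V\otimes W_A$, and
\begin{equation}\label{eq:KA}
\Tor_2(K_A)_6\le\Tor_2(H^{12})_6 .
\end{equation}

\begin{prop}\label{prop:321}
No module $(321,321,\nu)$ occurs in $\Tor_2(K_A)$.
\end{prop}

\begin{proof}
Put $F=K_A$. Let $\delta=1$ if $\nu\supset2111$, and $\delta=0$ otherwise. The
module $(321,321,\nu)$ does not occur in $F_6$. It occurs $\delta$ times in
$V\otimes F_5$, through $(311,311,2111)$. Also $\Tor_1(F)_6=0$, by
Propositions~\ref{prop:P} and~\ref{prop:H}(3). So the Koszul map
$\bw2V\otimes F_4\to V\otimes F_5$ has rank $\delta$ on these multiplicity
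spaces. It suffices to show that \eqref{eq:coker} equals $\delta$.

Here $[321/111]\cong[21]$, and its first box is forced. We must therefore count
the copies of $[21]$ in the kernel of
\[
\pi:\Ind_{\langle\tau_2\rangle}^{\fS_3}Z'\to[321/21]\otimes[\nu/111],
\]
where $Z'$ is spanned by the pairs of tableaux with first contents $(2,1)$ or
$(-2,-3)$.

Let $\mathsf v\in[321/21]$ be the tableau $(2,-2,0)$. Its six translates form a
basis, by the triangularity of Young's form. The vector
$\mathsf v'=(\tau_1+\frac14)\mathsf v$ is a nonzero multiple of the tableau
$(-2,2,0)$. Write $[\nu/111]=Z^+\oplus Z^-$, according as $c_1=1$ or $c_1=-3$.
Then $Z'=Z_0\oplus\tau_2Z_0$, where
$Z_0=\mathsf v\otimes Z^+\oplus\mathsf v'\otimes Z^-$. So each element of the
source of $\pi$ is uniquely a formal sum
\[
\sum_{w\in\fS_3}w\,(\mathsf v\otimes z_w^++\mathsf v'\otimes z_w^-),
\qquad z_w^\pm\in Z^\pm .
\]
The target is $\bigoplus_ww(\mathsf v\otimes[\nu/111])$. Since
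$\tau_1\mathsf v\otimes z=\tau_1(\mathsf v\otimes\tau_1z)$, the sum lies in
$\ker\pi$ exactly when
\[
z_w^++\tfrac14z_w^-+\tau_1z^-_{w\tau_1}=0\qquad\text{for all }w .
\]
The $Z^+$-component of this equation determines $z_w^+$. The $Z^-$-component
reads $z_w^-=-4\Delta z^-_{w\tau_1}$, and so $z_w^-=16\Delta^2z_w^-$. By
\eqref{eq:Delta}, the solutions are those with $z^-_{w\tau_1}=-z_w^-$ and with
$z_w^-$ in the span of the tableaux that begin with $(-3,1)$. That span has
dimension $\delta$. Hence $\ker\pi$ is the sum of $\delta$ copies of
$\Ind_{\langle\tau_1\rangle}^{\fS_3}(\mathrm{sgn})=[111]\oplus[21]$, as
required.
\end{proof}

One more observation removes the remaining unwanted candidates.

\begin{lemma}\label{lem:pred}
No constituent of $M_6$ has $\lambda_1\le2$, $\mu_1\le3$ and $\mu\ne33$. The
same holds with $\lambda$ and $\mu$ exchanged.
\end{lemma}

\begin{proof}
We can remove a box from $\mu$ to get a partition $\mu^-$ with $\mu_1^-\le2$.
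Apply \eqref{eq:DEP} to $B\otimes(A\otimes C)$. It shows that the
$\mu$-isotypic part of $S_6$ is generated by the $\mu^-$-isotypic part of
$S_5$. So the $(\lambda,\mu)$-part is generated by the parts
$(\lambda^-,\mu^-)$ with $\lambda^-\subset\lambda$. All of these lie in $I(X)$,
by \eqref{eq:vanish}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Degrees at most $5$ were treated in Section~\ref{sec:low}.

Let $d\ge7$, and use the first filtration in Proposition~\ref{prop:Q}. By
Propositions~\ref{prop:N}(1) and~\ref{prop:P}, $\Tor_2(Q)_d\le\Tor_2(L)_d$. So
every constituent of $\Tor_2(Q)_d$ has $\ell(\nu)\ge4$. Now use the second
filtration. By Propositions~\ref{prop:H}(2) and~\ref{prop:P},
$\Tor_2(Q)_d\le\Tor_2(N')_d$. So no constituent has $\ell(\nu)\ge4$, by
Proposition~\ref{prop:N}(3). Hence $\Tor_2(Q)_d=0$, and $M_d=0$ by
\eqref{eq:MQ}.

Let $d=6$. By \eqref{eq:MQ} and the first filtration,
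\[
M_6\le\Tor_2(N)_6\oplus\Tor_2(P_A^{111})_6\oplus\Tor_2(P_B^{111})_6\oplus U,
\]
where $U$ is the image of $\Tor_2(L)_6$ in $\Tor_2(Q)_6$.

A constituent of $U$ has $\lambda,\mu\supset211$. It also occurs in
$\Tor_2(K_A)$, because $L\subset K_A\subset Q$. By \eqref{eq:KA} and
Proposition~\ref{prop:H}(4) we get $\mu\supset221$, and by symmetry
$\lambda\supset221$. Thus $\lambda,\mu\in\{321,222,2211\}$.
Proposition~\ref{prop:321} and Lemma~\ref{lem:pred} now show that $U$ and $M_6$
have no constituent in common.

Next we exclude the triples with at least two partitions equal to $222$. By
symmetry we may take $\lambda=222$. Lemma~\ref{lem:pred} excludes $\mu=222$, so
$\nu=222$. We have
\begin{equation}\label{eq:kron}
[222]^{\otimes2}=[33]^{\otimes2}=[6]+[42]+[3111]+[222].
\end{equation}
The lemma also excludes $\mu=3111$. For $\mu=6$ and $\mu=42$ the triple occurs
once in $S$, and once in $R$ by Theorem~\ref{thm:ring}. So it does not occur in
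$I(X)$.

By Propositions~\ref{prop:N}(2) and~\ref{prop:33}, $M_6$ is thus contained in
the sum of the nine stated modules. We check that each of them occurs in
$I(X)$. By symmetry we may take $\lambda=33$. By \eqref{eq:kron} and its twist
by the sign character, each of
\[
(33,222,33),\quad(33,222,411),\quad(33,33,222),\quad(33,411,222)
\]
occurs in $S$. None of them occurs in $\tR$, because $\tR_{33,222}=0$,
$\tR_{33,33}=s_3s_3$ and $\tR_{33,411}=s_{11}s_{31}$. Finally
$g(33,321,321)=2$, while $s_{321}$ occurs only once in
$\tR_{33,321}=s_{21}s_3$.

In each of the nine modules, $\lambda$ or $\mu$ has two rows and no partition
has four rows. The cubics and quintics have three rows in both $\lambda$ and
$\mu$, and each quartic module has a partition with four rows. So none of the
nine modules occurs in the ideal generated in lower degrees. They are therefore
minimal generators, and the proof is complete.
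\end{proof}

\end{document}
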